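\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}\newcommand{\RR}{\mathcal R}\newcommand{\YY}{\mathcal Y}
\newcommand{\PP}{\mathfrak P}\newcommand{\fA}{\mathfrak A}
\newcommand{\nn}{\mathfrak n}\newcommand{\mm}{\mathfrak m}
\newcommand{\N}{\mathrm N}\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Adm}{Adm}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Weak approximation on the norm one torus: the error term]{Secondary terms and a power saving for weak approximation on the norm one torus}
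\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koymans and Rome counted the abelian extensions of $\Q$ with given group whose norm one torus satisfies weak approximation, saving an unspecified power $\delta$ of the logarithm. We show that the best exponent valid for all groups is $\delta=1/2$, and that $\delta=1$ holds outside an explicit class of groups. The obstruction consists of secondary terms attached to quadratic forms over $\FF_2$. Over every number field we obtain a complete asymptotic expansion and, using the recently announced quasi-Riemann hypothesis, a power saving whose relative size is independent of the field and the group.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a number field, $A$ a non-trivial finite abelian group and $\ell$ the least prime dividing $|A|$. The norm one torus of an extension $K/k$ is the affine variety $N_{K/k}(x)=1$. It satisfies \emph{weak approximation} if its $k$-points are dense in the product of its $k_v$-points. Let $\mathcal N(X)$ count the extensions $K\subset\bar k$ with $\Gal(K/k)\cong A$ that have this property and satisfy $\Disc(K/k)\le X$, where $\Disc$ is the norm of the relative discriminant. Put
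\[
Y=X^{\frac{\ell}{|A|(\ell-1)}},\qquad H(K)=\Disc(K/k)^{\frac{\ell}{|A|(\ell-1)}}.
\]
For $k=\Q$, Koymans--Rome \cite[Theorem 1.1]{KR} proved that
\begin{equation}\label{eKR}
\mathcal N(X)=C_0Y(\log Y)^{\alpha-1}\big(1+O((\log Y)^{-\delta})\big)
\end{equation}
for some $C_0,\alpha,\delta>0$ depending on $A$. This followed density results of Frei--Loughran--Newton \cite{FLN} and Rome's treatment \cite{Rome} of $A=(\Z/2\Z)^2$, where $\delta=1/2$. We determine what lies in the error term.

Let $n_j$ be the number of cyclic factors of order $\ell^{j+1}$ in the $\ell$-Sylow subgroup of $A$, and set
\begin{equation}\label{eAlpha}
n=\sum_{j\ge0}n_j,\qquad d=[k(\zeta_\ell):k],\qquad \alpha=\frac{\ell}{d}\sum_{j\ge0}(1-\ell^{-n_j}).
\end{equation}
Put $r_0=0$ if $\ell$ is odd. If $\ell=2$, put $r_0=\max_j\lfloor n_j/2\rfloor$, where $j=0$ is omitted when $\sqrt{-1}\in k$.

\begin{theorem}\label{tMain}
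There are real numbers $C_\lambda$, indexed by $\lambda\in\ell^{1-n}\Z_{\ge0}$, with $C_0>0$, such that for every $J>0$ and $X\ge100$
\[
\mathcal N(X)=Y(\log Y)^{\alpha-1}\Big(\sum_{\lambda<J}C_\lambda(\log Y)^{-\lambda}+O_J\big((\log Y)^{-J}\big)\Big).
\]
For $0<\lambda<1$ we have $C_\lambda=0$ unless $\lambda=1-2^{-r}$ with $1\le r\le r_0$. Hence \eqref{eKR} always holds with $\delta=1/2$, and it holds with $\delta=1$ if $r_0=0$.
\end{theorem}

Neither value of $\delta$ can be increased in general.

\begin{theorem}\label{tSharp}
\textup{(i)} Let $A=(\Z/2\Z)^n$ and $\sqrt{-1}\notin k$. For $0\le r\le n/2$, let $O_r$ be the stabiliser of $x_1x_2+\dots+x_{2r-1}x_{2r}$ in $\mathrm{GL}_n(\FF_2)$, and let $\alpha_r=\alpha-1+2^{-r}$. Then
\[
C_{1-2^{-r}}=\frac{1}{|O_r|\,\Gamma(\alpha_r)}\lim_{s\to1^+}(s-1)^{\alpha_r}\prod_v\frac1{2^n}\Big(1+\sum_{[L:k_v]=2}\frac{2^{n-r\epsilon(L)}-1}{\Disc(L/k_v)^{s}}\Big)>0.
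\]
Here $\epsilon(L)$ is $0$ if $-1$ is a norm from $L$ and $1$ otherwise, and $\Disc(\mathbb C/\mathbb R)=1$.

\textup{(ii)} If $k=\Q(\zeta_3)$ and $A=(\Z/3\Z)^n$ with $n\ge2$, then $C_1>0$.

\textup{(iii)} For all $k$ and $A$ there is a family of epimorphisms $\varphi:\Gal(\bar k/k)\to A$, defined by prescribing $\varphi\bmod A[\ell]$ and finitely many local components, within which Theorem \ref{tMain} holds with $C_{1-2^{-r}}>0$ for every $0\le r\le r_0$.
\end{theorem}

\subsection{A power saving}
To save more than all powers of the logarithm we use the following statement.
\begin{quote}
(QRH) No Hecke $L$-function of finite order over a number field has a zero with $\Re s>7/8$.
\end{quote}
This was proved for Dirichlet $L$-functions and over $\Q(\sqrt{-3})$ in \cite{OAI}, and over all number fields by Liu \cite{Liu}. Since these are recent preprints, we flag every use of (QRH). Theorems \ref{tMain} and \ref{tSharp} do not depend on it.

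Let $D(s)=\sum_KH(K)^{-s}$, summed over all $K/k$ with group $A$ whose norm one torus satisfies weak approximation. It usually has a branch point at $s=1$, so a loop integral takes the place of a residue.

\begin{theorem}[using (QRH)]\label{tPower}
For all $k$ and $A$, the function $D(s)$ continues holomorphically to the half-plane $\Re s>177/184$, slit along the real axis to the left of $1$. Moreover
\[
\mathcal N(X)=\frac1{2\pi i}\int_{|s-1|=1/27}D(s)Y^s\frac{ds}{s}+O\big(Y^{26/27}\big),
\]
where the circle runs from the lower to the upper side of the slit. In particular, for fixed $26/27<c<1$, the number of these fields with $Y<H(K)\le Y+Y^c$ is asymptotic to $C_0Y^c(\log Y)^{\alpha-1}$.
\end{theorem}

\begin{remark}
We do not claim that $26/27$ is optimal. Nor do we decide, for every individual pair $(k,A)$, whether the coefficients $C_{1/2}$ and $C_1$ of the full count vanish.
\end{remark}

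\subsection{The Hasse norm principle}
If $\wedge^2A$ has prime order, weak approximation holds exactly when the Hasse norm principle fails \cite[\S1.1]{KR}. For $k=\Q$ and $n=2$, Theorem \ref{tSharp}(i) therefore shows that the error term $O(\sqrt X)$ of \cite{Rome} conceals a second main term.

\begin{corollary}\label{cBiquad}
The number of biquadratic fields of discriminant at most $X$ that fail the Hasse norm principle is $c_0\sqrt{X\log X}+c_1\sqrt X+O(\sqrt{X/\log X})$, where
\[
c_0=\frac1{3\sqrt{2\pi}}\prod_p\Big(1-\frac1p\Big)^{\frac32}\Big(1+\frac3{2p}\Big),\quad
c_1=\frac{11}{64}\prod_{p>2}\Big(1-\frac1p\Big)\Big(1+\frac{2+(\frac{-1}p)}{2p}\Big).
\]
\end{corollary}

\subsection{Proof structure}
As in \cite{KR}, we detect the local conditions with characters, and we treat linked variables by a large sieve and the Siegel--Walfisz theorem. This method goes back to Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK}.

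The small $\delta$ in \cite{KR} comes from discarding the ranges in which few variables are large. We instead separate the ramified primes exactly into those that are linked to another ramified prime and those that are free (Section \ref{sChar}). The linked primes produce no singularity (Section \ref{sOsc}). There a decomposition of the graph of linked variables into stars makes the power saving uniform in $A$. The free primes produce Euler products whose exponents count points on quadrics over $\FF_\ell$ (Section \ref{sFree}), which explains the values $1-2^{-r}$. Section \ref{sConst} evaluates the largest terms. The formula obtained there has the shape of the Brauer spectral expansion conjectured by Loughran--Santens \cite{LS}.

\subsection{Notation and conventions}
We write $A^\vee=\Hom(A,\Q/\Z)$, $e(t)=e^{2\pi it}$, $\zeta_m=e(1/m)$, $V=A[\ell]$ and $V_j=V\cap\ell^jA$. Thus $\dim V_j/V_{j+1}=n_j$. The projection $A\times A^\vee\to A$ is $\pr$, the absolute norm is $\N$, and $\omega$ counts prime factors. Implied constants may depend on $k$, $A$, $\varepsilon$ and the set $S$ below.

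\section{Parametrisation by class field theory}
For $m$ dividing $|A|$ put $F_m=k(\zeta_m)$, and let $w$ be the largest such $m$ with $F_m=k$. Thus $\ell\mid w$ if and only if $d=1$. Fix a finite set $S$ of places of $k$ containing the infinite places, the divisors of $|A|$ and the primes of norm at most $4|A|^2$. We take $S$ so large that the $S$-integers of every $F_m$ form a principal ideal domain. From now on $p$ denotes a prime of $k$ outside $S$, and ideals other than moduli are prime to $S$.

Put $k_S^\times=\prod_{v\in S}k_v^\times$. The id\`ele class group is $(k_S^\times\times\prod_p\OO_p^\times)/\OO_S^\times$. As in \cite{Wright}, a homomorphism $\varphi:\Gal(\bar k/k)\to A$ is therefore a collection of homomorphisms $\varphi_S:k_S^\times\to A$ and $\rho_p:\OO_p^\times\to A$, almost all zero, with
\begin{equation}\label{eUnits}
\varphi_S+\sum_p\rho_p=0\quad\text{on }\OO_S^\times.
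\end{equation}
Their images generate the image of $\varphi$. If $\pi$ generates $p\OO_S$, the local component $\varphi_p:k_p^\times\to A$ satisfies
\begin{equation}\label{eFrob}
\varphi_p(\pi)=-\varphi_S(\pi)-\sum_{p'\ne p}\rho_{p'}(\pi).
\end{equation}
Put $H(\varphi)=\prod_{\chi\in A^\vee}\N\mathfrak f(\chi\varphi)^{\ell/(|A|(\ell-1))}$, where $\mathfrak f$ is the conductor. For surjective $\varphi$ this is $H(K)$. We have $H(\varphi)=H_S(\varphi_S)\prod_pH_p(\rho_p)$, and if the image of $\rho_p$ has order $m$, then
\[
H_p(\rho_p)=\N p^{\nu_m},\qquad \nu_m=\frac{1-1/m}{1-1/\ell}.
\]
So $\nu_\ell=1$, and $\nu_m>1$ for $m>\ell$.

For a prime $\PP$ of $F_m$ define $[u,\PP]\in\Z/m\Z$ by $u^{(\N\PP-1)/m}\equiv\zeta_m^{[u,\PP]}\bmod\PP$, and extend additively to ideals. If the image of $\rho_p$ has order $m$, then $p$ splits completely in $F_m$. For each $\PP\mid p$ there is then a unique $a\in A$ of order $m$ with $\rho_p=[\cdot,\PP]a$.

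Normalise the Hilbert symbols $(\cdot,\cdot)_v\in\Z/w\Z$ of $k=F_w$ by $(u,\pi)_p=[u,p]$. Then $h=-\sum_{v\in S}(\cdot,\cdot)_v$ is an antisymmetric form on $k_S^\times$. For generators $\pi,\pi'$ of distinct primes $p,p'$, the product formula gives
\begin{equation}\label{eRec}
[\pi,p']-[\pi',p]=h(\pi,\pi'),\qquad h(\pi,\pi)=[-1,p].
\end{equation}

We need a coherent choice of generators. Let $m'\mid m$. An $S$-unit of $F_m$ that is an $m'$-th power at all places above $S$ is a global $m'$-th power, because its Kummer extension is unramified and split above $S$. So, modulo $m$-th powers, the $S$-units embed in $\prod_{v\mid S}F_{m,v}^\times$ as a pure subgroup, hence as a direct summand. Fix a complement. Every ideal $\fA$ of $F_m$ has a generator (over the $S$-integers) whose class lies in this complement, unique up to $m$-th powers of $S$-units. Let $\pi_m(\fA)$ be its norm to $k$.

Modulo $m$-th powers, $\pi_m$ is multiplicative, and $\pi_m((z))=N_{F_m/k}z$ whenever $z\equiv1\bmod\mathfrak f_0$. Here $\mathfrak f_0$ is a fixed modulus supported on $S$, so large that such $z$ are $m$-th powers at all places above $S$.

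An \emph{$S$-character} of $F_m$ is a ray class character with values in $\frac1m\Z/\Z$ that is unramified outside $S$. Examples are $\frac1m[u,\cdot]$ for $u\in\OO_S^\times$, and $\kappa\circ\pi_m$ for a character $\kappa$ of $k_S^\times/k_S^{\times m}$.

\section{The local criterion}
By theorems of Voskresenskii and Tate (see \cite[\S6]{FLN} and \cite[\S3]{KR}), weak approximation holds for an epimorphism $\varphi$ if and only if at every place $v$
\begin{equation}\label{eWA}
a\wedge b=0\text{ in }\wedge^2A\quad\text{for all }a,b\in\varphi_v(k_v^\times).
\end{equation}
Following \cite{KR}, put $\Adm(a)=\{b\in A:a\wedge b=0\}$, and let $c(a)=|\Adm(a)|/|A|$. If $a$ generates the image of $\rho_p$, then \eqref{eWA} at $p$ says that $\varphi_p(\pi)\in\Adm(a)$, for any uniformiser $\pi$. The case $j=0$ of the next lemma is in \cite[\S3]{KR}.

\begin{lemma}\label{lAdm}
If $a=\ell^jb\in V_j\setminus V_{j+1}$, then $\Adm(a)=\langle b\rangle+\ell A+A[\ell^j]$ and $c(a)=\ell/|V_j|$. Consequently $\alpha=\frac1d\sum_{0\ne a\in V}c(a)$.
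\end{lemma}

\begin{proof}
Some homomorphism $A\to\Z/\ell^{j+1}\Z$ does not kill $a$. It is bijective on $\langle b\rangle$, so $A=\langle b\rangle\oplus A'$ and $\wedge^2A=(\langle b\rangle\otimes A')\oplus\wedge^2A'$. Hence $b'\in A'$ lies in $\Adm(a)$ exactly when $\ell^jb'\in\ell^{j+1}A'$, which gives the first claim. Multiplication by $\ell^j$ identifies $A/(\ell A+A[\ell^j])$ with $\ell^jA/\ell^{j+1}A$. This group has order $|V_j|$, and the image of $b$ has order $\ell$. This gives $c(a)$, and summing gives \eqref{eAlpha}.
\end{proof}

\section{Analytic tools}
In this section all fields are among the $F_m$, and ray class characters are complex valued. A tuple of ideals $\nn_i$ is \emph{$\mathfrak q$-separated} if the product of their norms to $k$ is squarefree and prime to the ideal $\mathfrak q$.

\subsection{Classical estimates}
\begin{lemma}\label{lSW}
Let $0<c\le1$ and $y\ge2$. Let $\Psi$ be a non-principal primitive ray class character of $F$ whose conductor has norm at most $(\log y)^B$, and let $\N\mathfrak q\le y^B$. Then $\sum c^{\omega(\nn)}\Psi(\nn)\ll_{B,J}y(\log y)^{-J}$ for every $J$, the sum being over $\mathfrak q$-separated $\nn$ with $\N\nn\le y$.
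\end{lemma}

\begin{proof}
Grouping ideals by norm gives a multiplicative function $f$ bounded by the $g$-fold divisor function, where $g=[F:\Q]$. Put $Q=\exp(\sqrt{\log y})$. By the Siegel--Walfisz theorem for $F$ \cite{Gol}, the sum of $f\cdot\log$ over the rational primes up to $u$ is $O_{B,J}(u(\log u)^{-J})$ for all $u\ge Q$ and all $J$. Under these hypotheses \cite[Theorem 13.2]{Kou}, restated in \cite[\S4.1]{KR}, bounds the sum of $f$ up to $y$ by $O(y(\log Q)^{2g+J-1}(\log y)^{-J-1})$ for every integer $J\ge1$.
\end{proof}

The next argument is the one used in \cite[\S4.2]{KR}, written for ideals.

\begin{lemma}\label{lLS}
Let $(\Psi_\mm)$ be a family of $O(M)$ ray class characters of $F$ with moduli of norm $O(M^B)$. Suppose that $\Psi_\mm\overline{\Psi}_{\mm'}$ is principal for only $O(M(\log2M)^B)$ pairs. There are $\varepsilon_0,C>0$, depending only on $F$ and $B$, such that for $N\ge M\ge1$ and $|b_\nn|\le1$
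\[
\Sigma:=\sum_\mm\Big|\sum_{\N\nn\le2N}b_\nn\Psi_\mm(\nn)\Big|\ll M^{1-\varepsilon_0}N(\log2N)^C.
\]
\end{lemma}

\begin{proof}
Apply H\"older's inequality with an integer exponent $i$, expand the $i$-th power, and apply Cauchy's inequality in $\fA=\nn_1\cdots\nn_i$. This gives
\[
\Sigma^{2i}\ll M^{2i-2}N^i(\log2N)^{C}\sum_{\mm,\mm'}\Big|\sum_{\N\fA\le(2N)^i}\Psi_\mm\overline{\Psi}_{\mm'}(\fA)\Big|.
\]
A non-principal character modulo $\mathfrak f$ has partial sums $O(\N\mathfrak f\cdot y^{1-\varepsilon_F})$ up to $y$, for some $\varepsilon_F>0$ \cite{Lan}. So the double sum is $\ll MN^i(\log2M)^B+M^{2+2B}N^{i(1-\varepsilon_F)}$. Take $i\ge(2+2B)/\varepsilon_F$.
\end{proof}

\subsection{A consequence of (QRH)}
\begin{lemma}[using (QRH)]\label{lQ}
For $i$ in a set of bounded size, let $\Psi_i$ be a ray class character, $0<c_i\le1$, $t_i\in\mathbb R$, and $I_i\subset[N_i,2N_i)$ an interval. Suppose that all $N_i$, $|t_i|$ and the norms of $\mathfrak q$ and of the moduli are at most $Q$. Then, summing over $\mathfrak q$-separated tuples,
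\[
\sum_{\N\nn_i\in I_i}\prod_ic_i^{\omega(\nn_i)}\Psi_i(\nn_i)e^{\sqrt{-1}\,t_i\log\N\nn_i}\ll Q^\varepsilon\prod_iN_i\prod_{\Psi_i\textup{ non-principal}}N_i^{-1/8}.
\]
\end{lemma}

\begin{proof}
By (QRH) and Littlewood's argument (the Borel--Carath\'eodory and three circles theorems), a character $\Psi$ modulo $\mathfrak f$ satisfies
\begin{equation}\label{eLind}
L(s,\Psi)\ll(\N\mathfrak f\,|s|)^\varepsilon\qquad(\Re s\ge7/8+\varepsilon)
\end{equation}
away from a possible pole. Let $f_i$ be the coefficients of $L(s-\sqrt{-1}\,t_i,\Psi_i)^{c_i}$. For $y\le2Q$ their sum up to $y$ is $O(Q^\varepsilon y)$. By Perron's formula it is $O(Q^\varepsilon y^{7/8})$ if $\Psi_i$ is non-principal.

Grouped by norms, our summand is a multiplicative function of several variables. Write it as the convolution of $\prod_if_i$ with a function $g$. The Euler factors of $g$ have no linear terms, except at rational primes below $S$ or $\mathfrak q$. Hence $\sum|g((d_i))|\prod_id_i^{-7/8}\ll Q^\varepsilon$. Now apply the bounds for $f_i$ on the intervals $I_i/d_i$.
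\end{proof}

\subsection{A Tauberian lemma}
Call $G(s)$ \emph{regular} if it is holomorphic for $\Re s>1$ and there is a $C$ such that each derivative $G^{(i)}$, $i\ge0$, extends continuously to $1\le\Re s\le2$ and is $O_i(|s|^C)$ there. Products of regular functions are regular.

\begin{lemma}\label{lTaub}
Let $D(s)=\sum_iH_i^{-s}$ converge for $\Re s>1$, and put $\mathcal M(Y)=\#\{i:H_i\le Y\}$. Suppose that $D$ is a finite sum of functions $(s-1)^{-\gamma}G(s)$ with $0\le\gamma\le\alpha$ and $G$ regular. Let $\sum_\gamma d_\gamma(s-1)^{-\gamma}$ be the resulting asymptotic expansion of $D(s)/s$ at $s=1$. Then $\mathcal M(Y)$ has the asymptotic expansion $Y\sum_\gamma d_\gamma(\log Y)^{\gamma-1}/\Gamma(\gamma)$.
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be smooth, supported in $[-1,1]$ and of integral $1$. Put $\Phi(z)=\int\phi(u)e^{zu}du$. For $0<\Delta<1$ we have
\begin{equation}\label{eSmooth}
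\mathcal M_\Delta(Y):=\int\phi(u)\mathcal M(Ye^{\Delta u})\,du=\frac1{2\pi i}\int_{(2)}D(s)\Phi(\Delta s)Y^s\frac{ds}s,
\end{equation}
and $\mathcal M_\Delta(Ye^{-\Delta})\le\mathcal M(Y)\le\mathcal M_\Delta(Ye^\Delta)$.

Given $j$, Taylor's theorem writes $D(s)/s$ as a finite linear combination of functions $(s-1)^{-\gamma}e^{(s-1)^2}$ plus a remainder with $j$ continuous derivatives on $1\le\Re s\le2$. These are $O_j(|s|^C)$, with $C$ independent of $j$. Integrating by parts on $\Re s=1$, the remainder contributes $O_j(Y\Delta^{-C-1}(\log Y)^{-j})$. In the other terms, move to $\Re s=1+1/\log Y$ and replace $\Phi(\Delta s)$ by $1$, at a cost of $O_j(\Delta Y(\log Y)^\alpha)$. Hankel's formula then expands them term by term. Take $\Delta=(\log Y)^{-J}$ with $J$ large, and $j$ large in terms of $J$.
\end{proof}

\section{The character sum}\label{sChar}
A \emph{label} is a pair $\tau=(a,\chi)\in A\times A^\vee$ with $a\ne0$ and $\chi(\Adm(a))=0$. If $a$ has order $m$, then $\chi(a)=0$ and $m\chi=0$. We put $F_\tau=F_m$, $\nu_\tau=\nu_m$ and $c_\tau=c(a)/[F_m:k]$.

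A \emph{marked prime} $x$ consists of a label $\tau_x=(a_x,\chi_x)$ and a prime $\PP_x$ of $F_{\tau_x}$ of degree one over a prime $p_x$ of $k$. With $m$ the order of $a_x$, write
\[
\pi_x=\pi_m(\PP_x),\qquad\rho_x=[\cdot,\PP_x]a_x,\qquad c_x=c_{\tau_x},\qquad\|x\|=\N p_x^{\nu_m}.
\]
Each $a$ occurs in $1/c(a)$ labels, so
\begin{equation}\label{eMass}
\sum_{p_x=p}c_x\le|A|\le\tfrac12\N p^{1/2}.
\end{equation}
A \emph{configuration} $\mathcal X$ is a finite set of marked primes with distinct $p_x$. Define
\[
\langle x,y\rangle=\chi_x\rho_y(\pi_x)+\chi_y\rho_x(\pi_y),\qquad W(\mathcal X,s)=\prod_{x\in\mathcal X}\frac{c_x}{\|x\|^s}\prod_{\{x,y\}\subset\mathcal X}e(\langle x,y\rangle),
\]
the last product being over two-element subsets.

Fix $\varphi_S$. If $\varphi_S$ and the $\rho_x$ satisfy \eqref{eUnits}, they define a homomorphism $\varphi$, and we say that $\mathcal X$ \emph{belongs to} $\varphi$. Its \emph{weight} is
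\begin{equation}\label{eWeight}
\prod_{x\in\mathcal X}\frac{c_x\,e(-\chi_x\varphi_{p_x}(\pi_x))}{\|x\|^s}=W(\mathcal X,s)\prod_{x\in\mathcal X}e(\chi_x\varphi_S(\pi_x)),
\end{equation}
where the equality is \eqref{eFrob}. By orthogonality, the weights of the configurations belonging to $\varphi$ add up to $\prod_pH_p(\rho_p)^{-s}$ if \eqref{eWA} holds outside $S$, and to $0$ otherwise. By \eqref{eMass}, all our sums over configurations converge absolutely for $\Re s>1$.

Call $(a,\chi),(a',\chi')\in A\times A^\vee$ \emph{unlinked} if
\[
\chi(a')=-\chi'(a)\in\tfrac1w\Z/\Z,
\]
and \emph{linked} otherwise. The elements unlinked to a given one form a subgroup. Every label is unlinked to itself, and $\langle x,y\rangle=0$ if $\tau_x=\tau_y$.

\begin{lemma}\label{lLink}
Let $\tau$ be a label and $y$ a marked prime. There is a ray class character $\psi_{\tau,y}$ of $F_\tau$ modulo $\mathfrak f_0p_y$ with $\langle x,y\rangle=\psi_{\tau,y}(\PP_x)$ whenever $\tau_x=\tau$ and $p_x\ne p_y$. It ramifies at some prime above $p_y$ if and only if $\tau$ and $\tau_y$ are linked. If they are unlinked, then $\langle x,y\rangle=\chi_x(a_y)h(\pi_x,\pi_y)$.
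\end{lemma}

\begin{proof}
Let $\tau=(a,\chi)$ with $a$ of order $m$, and put
\[
\psi_{\tau,y}(\fA)=\chi(a_y)[\pi_m(\fA),\PP_y]+\chi_y(a)[\pi_y,\fA].
\]
For $z\equiv1\bmod\mathfrak f_0$ prime to $p_y$, power reciprocity in $F_m$ gives
\[
\psi_{\tau,y}((z))=\sum_{\mathfrak Q\mid p_y}\big(\chi(a_y)[N_{\mathfrak Q}z,\PP_y]+\chi_y(a)[z,\mathfrak Q]\big),
\]
where $N_{\mathfrak Q}$ is the local norm to $k_{p_y}$. This proves the first claim.

Let $g$ be the greatest common divisor of the orders of $a$ and $a_y$. It kills $\chi(a_y)$ and $\chi_y(a)$. Moreover $[z,\mathfrak Q]\equiv j[N_{\mathfrak Q}z,\PP_y]\bmod g$, where $j\in\Gal(F_g/k)\subset(\Z/g\Z)^\times$ carries $\PP_y\cap F_g$ to $\mathfrak Q\cap F_g$. Every $j$ occurs, and $N_{\mathfrak Q}$ is surjective on units. So $\psi_{\tau,y}$ is unramified above $p_y$ exactly when $\chi(a_y)+j\chi_y(a)=0$ for all $j\in\Gal(F_g/k)$. This is the condition of being unlinked. Under it, $\langle x,y\rangle=\chi(a_y)([\pi_x,p_y]-[\pi_y,p_x])$, and \eqref{eRec} applies.
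\end{proof}

Call $x\in\mathcal X$ \emph{free} if its label is unlinked to all labels in $\mathcal X$. The \emph{shape} of $\mathcal X$ is $(T,\RR)$, where $T$ is the set of labels of the non-free primes and $\RR$ is the subgroup generated by the labels of the free primes. Every member of $T$ is linked to a member of $T$. Every $(a,\chi)\in\RR$ is unlinked to all of $T\cup\RR$ and has $\chi(a)=0$. The configurations of this shape are exactly the configurations $\mathcal C\sqcup\mathcal F$ in which $\mathcal C$ has label set $T$ and the labels of $\mathcal F$ generate $\RR$.

Let $D_{\varphi_S,T,\RR}(s)$ be the total weight of the configurations of shape $(T,\RR)$ satisfying \eqref{eUnits}. Surjectivity of $\varphi$ depends only on the triple $(\varphi_S,T,\RR)$. Hence
\begin{equation}\label{eShapes}
|\Aut A|\,D(s)=\sum H_S(\varphi_S)^{-s}D_{\varphi_S,T,\RR}(s),
\end{equation}
summed over the finitely many triples that arise from an epimorphism satisfying \eqref{eWA} on $S$.

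\section{Oscillation of characters}\label{sOsc}
\begin{proposition}\label{pCore}
Let $T$ be a set of labels, each linked to a member of $T$. For $\tau\in T$ let $\theta_\tau$ be an $S$-character of $F_\tau$, and let $g_p(s)=\sum_{p_x=p}\epsilon_xc_x\|x\|^{-s}$ with constants $|\epsilon_x|\le1$. Then
\[
G(s)=\sum_{\mathcal C}W(\mathcal C,s)\prod_{x\in\mathcal C}\frac{e(\theta_{\tau_x}(\PP_x))}{1+g_{p_x}(s)},
\]
summed over the configurations with label set $T$, is regular. Under \textup{(QRH)} it is holomorphic for $\Re s>177/184$, and is $O(|s|^\varepsilon)$ for $177/184+\varepsilon\le\Re s\le2$.
\end{proposition}

\subsection{Reduction to boxes}
Expand each factor $(1+g_{p_x}(s))^{-1}$ into monomials. Let $\YY$ record the marked primes at which a monomial other than $1$ is chosen, together with those monomials. These contribute a factor $c_\YY\|\YY\|^{-s}$, and \eqref{eMass} gives
\begin{equation}\label{eY}
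\sum_\YY|c_\YY|\,\|\YY\|^{-\sigma}\le\prod_p(1+2|A|^2\N p^{-2\sigma})<\infty\qquad(\sigma>1/2).
\end{equation}

Fix $\YY$, and let $\mathfrak q$ be the product of the primes of $k$ below it. Let $\nn_\tau$ be the product of the remaining $\PP_x$ with label $\tau$. Split into boxes $N_\tau\le\N\nn_\tau<2N_\tau$, with each $N_\tau\ge1$ a power of $2$. The condition that all labels of $T$ occur only excludes certain boxes. For any other box, put $P=\prod_\tau N_\tau$, take intervals $I_\tau\subset[N_\tau,2N_\tau)$ and $t\in\mathbb R$, and set
\[
\Sigma(t)=\sum_{\N\nn_\tau\in I_\tau}\ \prod_{\tau\in T}c_\tau^{\omega(\nn_\tau)}e(\theta_\tau(\nn_\tau))\N\nn_\tau^{-i\nu_\tau t}\prod_{\{x,y\}\subset\mathcal C}e(\langle x,y\rangle).
\]
The sum is over $\mathfrak q$-separated tuples. With $Q=P\|\YY\|(2+|t|)$, we shall prove
\begin{align}
\Sigma(0)&\ll_JP(\log2P)^{-J}\|\YY\|^{1/4}&&\text{for all }J,\label{eBox1}\\
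\Sigma(t)&\ll Q^\varepsilon P^{177/184}&&\text{under (QRH)}.\label{eBox2}
\end{align}

These bounds imply the proposition. Indeed $\nu_\tau\ge1$, and there are $O((\log2P)^{|T|})$ boxes with a given $P$. By \eqref{eBox1} and partial summation in each variable, a box contributes
\[
\ll_{j,J}|s|^{|T|}\,|c_\YY|\,\|\YY\|^{-2/3}(\log2P)^{j-J}
\]
to $G^{(j)}(s)$ for $1\le\Re s\le2$. This is summable by \eqref{eY}. In the same way, \eqref{eBox2} bounds its contribution to $G(\sigma+it)$ by $O(|c_\YY|\,\|\YY\|^{-\sigma}Q^\varepsilon P^{177/184-\sigma})$.

\subsection{Saving powers of the logarithm}
Trivially $\Sigma(0)\ll P$. To prove \eqref{eBox1} we may therefore assume that $P$ is large and $\|\YY\|\le(\log2P)^{4J}$. Choose $\tau$ with $N_\tau$ maximal, so that $N_\tau\ge P^{1/|T|}$. Let $B$ be large in terms of $J$.

Suppose that some $\tau'$ linked to $\tau$ has $N_{\tau'}\ge(\log P)^B$. Fix all variables except $\nn=\nn_\tau$ and $\mm=\nn_{\tau'}$. The summand becomes $a_\mm b_\nn\Psi_\mm(\nn)$ with $|a_\mm|,|b_\nn|\le1$, where $\Psi_\mm=e(\sum_y\psi_{\tau,y})$ and $y$ runs over the marked primes in $\mm$. We regard $\Psi_\mm$ as a character modulo $\mathfrak f_0N_{F_{\tau'}/k}\mm$, which accounts for the coprimality condition. By Lemma \ref{lLink}, $\Psi_\mm\overline\Psi_{\mm'}$ is principal only if $\mm$ and $\mm'$ have the same norm. So Lemma \ref{lLS} applies and gives \eqref{eBox1}.

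Otherwise, fix all variables except $\nn_\tau$. Up to a bounded constant the summand is $c_\tau^{\omega(\nn_\tau)}\Psi(\nn_\tau)$, where $\Psi=e(\theta_\tau+\sum_y\psi_{\tau,y})$ and $y$ runs over the fixed marked primes. Outside $S$, the character $\Psi$ ramifies above exactly those $p_y$ with $\tau_y$ linked to $\tau$. There is such a $y$, by the hypothesis on $T$. So $\Psi$ is non-principal, and its conductor has norm $(\log P)^{O_J(1)}$. Now Lemma \ref{lSW} gives \eqref{eBox1}.

\subsection{Saving a power}
To prove \eqref{eBox2} we partition $T$ into \emph{stars}. Among the labels not yet used, take as \emph{centre} a label $\tau$ with $N_\tau$ maximal. As its \emph{leaves}, take a maximal set of unused labels $\tau'$ linked to $\tau$ subject to
\[
P_\tau:=\prod_{\tau'}N_{\tau'}\le N_\tau^8.
\]
Repeat until $T$ is exhausted.

Let $T_1$ be the set of centres that took all their unused linked labels as leaves. No later centre is linked to such a centre, so the members of $T_1$ are pairwise unlinked. For any other centre, maximality gives $P_\tau N_\tau>N_\tau^8$, that is, $N_\tau<P_\tau^{1/7}$. Put $P_1=\prod_{\tau\in T_1}N_\tau$, and let $P_2$ be the product of the $N_{\tau'}$ over all leaves. Then
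\begin{equation}\label{eStars}
P\le P_1P_2^{8/7}.
\end{equation}

\emph{First bound.} Fix the variables outside $T_1$. By Lemma \ref{lLink}, the interaction among the remaining variables depends only on the classes of the $\pi_m(\nn_\tau)$ in the finite groups $k_S^\times/k_S^{\times m}$. Expanding it in characters, we obtain $O(1)$ sums as in Lemma \ref{lQ}. Every $\tau\in T_1$ is linked to the label of some fixed marked prime, so all the characters that occur ramify outside $S$. Therefore
\[
\Sigma(t)\ll Q^\varepsilon PP_1^{-1/8}.
\]

\emph{Second bound.} Write $\mathbf m$ for the tuple of centre variables and $\mathbf n$ for the tuple of leaf variables. For a leaf $\tau'$ put $\Psi_{\tau',\mathbf m}=e(\sum_y\psi_{\tau',y})$, with $y$ running over the marked primes in $\mathbf m$. Cauchy's inequality in $\mathbf n$ gives
\[
|\Sigma(t)|^2\ll P_2\sum_{\mathbf m,\mathbf m'}\Big|\sum_{\mathbf n}\prod_{\tau'}\Psi_{\tau',\mathbf m}\overline\Psi_{\tau',\mathbf m'}(\nn_{\tau'})\Big|,
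\]
where $\mathbf n$ is separated from $\mathfrak q$ and from the primes below $\mathbf m$ and $\mathbf m'$.

Call a centre $\tau$ \emph{bad} for $(\mathbf m,\mathbf m')$ if $\Psi_{\tau',\mathbf m}\overline\Psi_{\tau',\mathbf m'}$ is principal for one of its leaves $\tau'$. By Lemma \ref{lLink}, every prime of $k$ below the $\tau$-entry of $\mathbf m$ then lies below $\mathbf m'$. Given $\mathbf m'$, this leaves $O(Q^\varepsilon)$ choices for that entry. So a bad centre saves a factor $N_\tau\ge P_\tau^{1/8}$ in the number of pairs. Any other centre saves $P_\tau^{1/8}$ in the inner sum, by Lemma \ref{lQ}. Summing over the possible sets of bad centres, we get $|\Sigma(t)|^2\ll Q^\varepsilon P^2P_2^{-1/8}$.

Thus $\Sigma(t)\ll Q^\varepsilon P/M$ with $M=\max(P_1^{1/8},P_2^{1/16})$. By \eqref{eStars} we have $P\le M^{8+128/7}=M^{184/7}$. This proves \eqref{eBox2} and Proposition \ref{pCore}.\qed

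\section{Free primes and the main terms}\label{sFree}
\subsection{Factorisation}
Fix a triple $(\varphi_S,T,\RR)$. For $\chi\in A^\vee[\ell]$ define the $S$-character $\sigma(\chi)=\chi\circ\varphi_S\circ\pi_\ell$ of $F_\ell$. Let $\iota$ be the character of $k(\sqrt{-1})/k$ if $\ell=2$, and let $\iota=0$ otherwise.

\begin{proposition}\label{pFactor}
The series $D_{\varphi_S,T,\RR}(s)$ is a finite linear combination of products $E(s)G(s)$, with $G$ as in Proposition \ref{pCore} and
\[
E(s)=\prod_p(1+g_p(s)),\qquad g_p(s)=\sum_{p_x=p,\ \tau_x\in R}c_x\,e(\Theta_{\tau_x}(\PP_x))\|x\|^{-s}.
\]
Here $R$ is a subgroup of $\RR$ and the $\Theta_\tau$ are $S$-characters. For labels in $R_1=R\cap(V\times A^\vee[\ell])$ they are the values of a function
\begin{equation}\label{eTheta}
\Theta(a,\chi)=\theta(a)+\sigma(\chi)+q(a)\iota
\end{equation}
on $R_1$, where $\theta$ is linear and $q$ is a quadratic form. We have $\Theta(\tau+\tau')=\Theta(\tau)+\Theta(\tau')$ if $\pr\tau'\in V_1$. If $d>1$, then $\theta(a)=\frac1\ell[u(a),\cdot]$ with $u(a)\in\OO_S^\times$.
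\end{proposition}

\begin{proof}
By M\"obius inversion on the subgroups of $\RR$, it suffices to sum over the $\mathcal C\sqcup\mathcal F$ in which the labels of $\mathcal F$ are only required to lie in a given subgroup $R$. Detect \eqref{eUnits} with the characters $\sum_iu_i\otimes\chi_i\in\OO_S^\times\otimes A^\vee$. This twists each marked prime by the $S$-character $\sum_i\chi_i(a_x)[u_i,\PP_x]$. The factor $\chi_x\varphi_S(\pi_x)$ in \eqref{eWeight} is also an $S$-character.

It remains to separate the terms $\langle x,y\rangle=\chi_x(a_y)h(\pi_x,\pi_y)$ with $x\in\mathcal F$. The rule $\beta(a,a')=\chi(a')$, for $(a,\chi)\in R$, defines an alternating form on $B=\pr R$ with values in $\frac1w\Z/\Z$. Using a cyclic decomposition of $B$, write $\beta(a,a')=b(a,a')-b(a',a)$ with $b:B\times B\to\frac1w\Z/\Z$ bilinear. Let $B'\subset A^\vee$ be generated by the characters occurring in $T$. It pairs with $B$ into $\frac1w\Z/\Z$. With $\Lambda=k_S^\times/k_S^{\times w}$, put
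\[
\mathbf t=\sum_{x\in\mathcal F}\pi_x\otimes a_x\in\Lambda\otimes B,\qquad\mathbf t'=\sum_{y\in\mathcal C}\pi_y\otimes\chi_y\in\Lambda\otimes B'.
\]
Since $\chi_x(a_y)=-\chi_y(a_x)$, the sum of $\langle x,y\rangle$ over $\mathcal F\times\mathcal C$ is a bilinear function of $(\mathbf t,\mathbf t')$. By \eqref{eRec} and the antisymmetry of $h$,
\[
\sum_{\{x,x'\}\subset\mathcal F}\langle x,x'\rangle=(h\otimes b)(\mathbf t,\mathbf t)-\sum_{x\in\mathcal F}b(a_x,a_x)[-1,p_x].
\]
Expand the exponential of the part depending on $(\mathbf t,\mathbf t')$ in characters $(\kappa,\kappa')$ of this finite group. Each character twists every marked prime by one more $S$-character. Now $\mathcal F$ is tied to $\mathcal C$ only by having different primes, so the sum over $\mathcal F$ equals $E(s)\prod_{y\in\mathcal C}(1+g_{p_y}(s))^{-1}$. This gives the factorisation.

For $a\in V$ we obtain \eqref{eTheta} with $\theta(a)=\sum_i\chi_i(a)[u_i,\cdot]+\kappa(\pi_\ell(\cdot)\otimes a)$ and $q(a)/\ell=b(a,a)$. If $d>1$, then $\ell\nmid w$, so the term with $\kappa$ vanishes. The additivity claim needs proof only for $\ell=2$. In that case, for $(a,\chi)\in R_1$ and $a'\in B\cap V_1$, we have $b(a,a')+b(a',a)=\chi(a')=0$.
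\end{proof}

Comparing Euler factors, we find
\begin{equation}\label{eEuler}
E(s)=E_0(s)\prod_{\tau\in R}L(\nu_\tau s,e(\Theta_\tau))^{c_\tau},
\end{equation}
where $\tau$ runs over labels and $E_0$ is a non-vanishing, absolutely convergent Euler product for $\Re s>1/2$. By the classical zero-free region, $(s-1)^{\alpha-\lambda}E(s)$ is regular, where $\lambda$ is defined by
\[
\alpha-\lambda=\sum_{\tau\in R_1\text{ a label},\ \Theta(\tau)=0}c_\tau.
\]

\subsection{The exponents}
Let $\RR^0$ be the set of $\chi\in A^\vee[\ell]$ such that $(0,\chi)\in\RR$ if $d=1$, or such that $(a,\chi)\in\RR$ for some $a$ if $d>1$. Call the triple \emph{non-degenerate} if some configuration of this shape belongs to a $\varphi$ with $\chi\varphi\ne0$ for all non-zero $\chi\in\RR^0$. All triples in \eqref{eShapes} are non-degenerate.

The elements of $\RR$ are unlinked to all labels of that configuration, so any $\chi\in\RR^0$ kills every $a_y$. Hence $\chi\varphi$ is unramified outside $S$, and $\sigma(\chi)=-\chi\varphi\circ N_{F_\ell/k}$ on ideals. As $\ell\nmid d$, a non-degenerate triple therefore satisfies
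\begin{equation}\label{eNondeg}
\sigma(\chi)\text{ is non-zero and $\Gal(F_\ell/k)$-invariant for all }0\ne\chi\in\RR^0.
\end{equation}

\begin{lemma}\label{lExp}
For a non-degenerate triple we have $\lambda\in\ell^{1-n}\Z_{\ge0}$. If $\lambda<1$, then $\lambda=1-2^{-r}$ with $0\le r\le r_0$. If $V\not\subset\pr\RR$, then $\lambda\ge(\ell-1)/d$.
\end{lemma}

\begin{proof}
By \eqref{eNondeg}, for each $a\in V$ there is at most one $\chi=\chi_a$ with $(a,\chi)\in R_1$ and $\Theta(a,\chi)=0$. Call $a\ne0$ \emph{good} if $\chi_a$ exists and $(a,\chi_a)$ is a label. By Lemma \ref{lAdm},
\[
\lambda=\frac1d\sum_{0\ne a\in V\text{ not good}}c(a).
\]
We construct subspaces $B_j\subset V_j$ with $B_{j+1}\subset B_j$, and quadratic forms $q_j$ on $B_j/B_{j+1}$, such that $a\in V_j\setminus V_{j+1}$ is good exactly when $a\in B_j$ and $q_j(a)=0$.

For $j\ge1$, let $B_j$ consist of those $a\in V_j$ for which $\chi_a$ exists and kills $A[\ell^j]$. As $\Theta$ is additive above $V_1$, this is a subspace on which $\chi_a$ is linear in $a$. The bilinear form $(a,a')\mapsto\chi_a(b')$, where $\ell^jb'=a'$, is well defined on $B_j$. It vanishes if $a\in B_{j+1}$, since $b'\in A[\ell^{j+1}]$. It vanishes if $a'\in B_{j+1}$, since we may take $b'\in\ell A$. Let $q_j$ be its restriction to the diagonal. Lemma \ref{lAdm} gives the required property.

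For $a\notin V_1$, every $(a,\chi)\in R_1$ is a label, by Lemma \ref{lAdm}. Let $B_0$ be the projection of the subspace $\{\tau\in R_1:\Theta(\tau)\in\langle\iota\rangle\}$. If $\iota=\sigma(\chi)$ for some $(0,\chi)\in R_1$, in particular if $\iota=0$, take $q_0=0$. Otherwise $\ell=2$, this projection is injective, and we define $q_0$ by $\Theta(a,\chi)=q_0(a)\iota$. Then $q_0$ is $q$ plus a linear form, hence a quadratic form over $\FF_2$. It is invariant under translation by $B_1$.

In particular the good set is stable under $\FF_\ell^\times$. Since $d\mid\ell-1$, this gives $\lambda\in\ell^{1-n}\Z_{\ge0}$.

Suppose that $B_j\ne V_j$ for some $j$, as happens if $V\not\subset\pr\RR$. Take $j$ maximal. Then $V_{j+1}\subset B_j$, so the elements of $V_j\setminus B_j$ are not good and have $c(a)=\ell/|V_j|$. Hence $\lambda\ge(\ell-1)/d\ge1$.

Otherwise $\lambda=\frac\ell d\sum_j\mu_j$, where $\mu_j$ is the proportion of $V_j/V_{j+1}$ on which $q_j\ne0$. There are three cases.
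\begin{itemize}
\item Let $d>1$. Then $\Gal(F_\ell/k)$ acts on $\theta(a)$ through the cyclotomic character, which is non-trivial. So $\theta(a)=-\sigma(\chi_a)$ and \eqref{eNondeg} force $\chi_a=0$. Thus $\lambda=0$.
\item Let $d=1$ and $\ell>2$. A non-zero $q_j$ has $\mu_j\ge1-2/\ell$, so $\lambda=0$ or $\lambda\ge1$.
\item Let $\ell=2$. By the classification of quadratic forms over $\FF_2$, a non-zero $q_j$ has $2\mu_j\ge1$ unless it is equivalent to $x_1x_2+\dots+x_{2r-1}x_{2r}$ with $2\le2r\le n_j$. In that case $2\mu_j=1-2^{-r}\ge1/2$. So $\lambda<1$ allows at most one non-zero $q_j$. Finally, $q_0=0$ if $\sqrt{-1}\in k$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorems \ref{tMain} and \ref{tPower}}
By \eqref{eShapes} and Propositions \ref{pCore} and \ref{pFactor}, $D(s)$ is a finite sum of regular functions multiplied by $(s-1)^{\lambda-\alpha}$, with $\lambda$ as in Lemma \ref{lExp}. Lemma \ref{lTaub} now gives Theorem \ref{tMain}, except for the inequality $C_0>0$, which is proved in \S\ref{ssPos}.

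Under (QRH), Proposition \ref{pCore} and \eqref{eEuler} continue $D$ to the slit half-plane. The continuation extends to both sides of the slit, except at the points $1/\nu_m$. None of these is $26/27$, since $m(27-\ell)=26\ell$ has no solution with $\ell$ prime. Choose $\sigma_1\in(177/184,26/27)$ with no $1/\nu_m$ in $[\sigma_1,26/27]$. By \eqref{eLind}, $D(s)\ll|s|^\varepsilon$ for $\sigma_1\le\Re s\le2$ and $|\mathrm{Im}\,s|\ge1$.

Take $\Delta=1/Y$ in \eqref{eSmooth}, with $Ye^{\pm\Delta}$ in place of $Y$. Move the contour to the line $\Re s=\sigma_1$, the two sides of $[\sigma_1,26/27]$ and the circle $|s-1|=1/27$. Since $\Phi(\Delta s)\ll(1+\Delta|s|)^{-1}$, the line contributes $O(Y^{\sigma_1+\varepsilon})$. The segments contribute $O(Y^{26/27})$. On the circle we have $\Phi(\Delta s)e^{\pm\Delta s}=1+O(1/Y)$. This proves the formula in Theorem \ref{tPower}.

The derivative in $Y$ of the main term is $\frac1{2\pi i}\int D(s)Y^{s-1}ds$. By Hankel's formula this is asymptotic to $C_0(\log Y)^{\alpha-1}$, which gives the statement on short intervals.\qed

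\section{Explicit constants}\label{sConst}
\subsection{The largest terms}
We identify $\FF_\ell$ with $\frac1\ell\Z/\Z$, take all symbols modulo $\ell$, and put $U=\OO_S^\times/\OO_S^{\times\ell}$. Let $\varphi_0$ be unramified outside $S$ and surjective modulo $V$. Let $\eta_S:k_S^\times\to V$ be such that $\varphi_S=\varphi_{0,S}+\eta_S$ satisfies \eqref{eWA}. Define $D^\flat(s)$ as the sum of $\prod_pH_p(\rho_p)^{-s}$ over the epimorphisms $\varphi\equiv\varphi_0\bmod V$ that have this $\varphi_S$ and satisfy \eqref{eWA}. It is the sum of the series $D_{\varphi_S,T,\RR}$ in \eqref{eShapes} with $\pr(T\cup\RR)\subset V$. So the expansion of Theorem \ref{tMain} holds for this family too.

Let $\beta$ run over the alternating forms on $V/V_1$ if $d=1$, and let $\beta=0$ if $d>1$ (compare \cite[\S7]{KR}). Put
\[
R_\beta=\{(a,\chi)\in V\times A^\vee[\ell]:\chi|_V=\beta(a,\cdot)\}.
\]
Its elements are pairwise unlinked. Let $D_\beta(s)$ be the total weight of the configurations satisfying \eqref{eUnits} whose labels all lie in $R_\beta$. Their triples are non-degenerate, because $\RR^0$ kills $V$.

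A shape in $D^\flat$ with $\pr\RR=V$ determines a form $\beta(a,a')=\chi(a')$, and all its labels lie in $R_\beta$, being unlinked to $\RR$. Conversely, a shape in $D_\beta$ with $\pr\RR=V$ determines $\beta$ and gives epimorphisms. The last part of Lemma \ref{lExp} covers all other shapes. Hence, as $s\to1^+$,
\begin{equation}\label{eFlat}
D^\flat(s)=\sum_\beta D_\beta(s)+O\big((s-1)^{(\ell-1)/d-\alpha}\big).
\end{equation}

To compute $D_\beta$, choose a bilinear form $b$ on $A/\ell A$ such that $b(a,a')-b(a',a)$ extends $\beta$, taking $b=0$ if $\beta=0$. Write $\beta$ also for this extension, and put $q(a)=b(a,a)$. If $d=1$, then $\varphi\bmod\ell A$ equals $\sum_v(\cdot,z)_v$ for some $z\in k^\times\otimes A/\ell A$, and we put
\[
I_v(\varphi_v)=((\cdot,\cdot)_v\otimes b)(z,z).
\]
If $d>1$ we put $I_v=0$. The product formula gives $\sum_vI_v=0$.

If $d=1$ and $\rho_p=[\cdot,p]a$, then locally $z=\pi\otimes a+z'$ with $z'\in\OO_p^\times\otimes A/\ell A$, and $\varphi_p(\pi)\equiv[-1,p]a-[z',p]$. Expanding,
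\begin{equation}\label{eInv}
I_p=\beta(a,\varphi_p(\pi))+q(a)[-1,p].
\end{equation}

The character $\beta(a,\cdot)$ kills $\Adm(a)$. So the labels in $R_\beta$ above $a$ are the $(a,\beta(a,\cdot)+\chi)$ with $\chi(\Adm(a)+V)=0$. Summing \eqref{eWeight} over them gives the factor $e(-\beta(a,\varphi_p(\pi)))\,c_p(a)/d$, where
\[
c_p(a)=c(a)\sum_{\chi(\Adm(a)+V)=0}e(-\chi\varphi_{0,p}(\pi))\in[0,1].
\]
Use \eqref{eInv} and the product formula to eliminate $\beta(a,\varphi_p(\pi))$. Then detect \eqref{eUnits}, which now says that $\eta_S+\sum_p\rho_p=0$ in $\Hom(U,V)$. We obtain
\begin{gather}
D_\beta(s)=\frac1{|U|^n}\sum_{u\in\Hom(V,U)}e\Big(\tr(\eta_S\circ u)+\sum_{v\in S}I_v(\varphi_v)\Big)E_{\beta,u}(s),\label{ePoisson}\\
E_{\beta,u}(s)=\prod_p\Big(1+\frac1{d\,\N p^s}\sum_{\PP\mid p}\ \sum_{0\ne a\in V}c_p(a)\,e\big([(-1)^{q(a)}u(a),\PP]\big)\Big),\notag
\end{gather}
where $\PP$ runs over the primes of $F_\ell$ of degree one over $k$.

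For real $s>1$ the Euler factors are real, by the symmetry $a\mapsto-a$, and positive, since $\N p>|A|$. As in \eqref{eEuler}, it follows that $E_{\beta,u}(s)$ is $(s-1)^{-\gamma}$ times a function that is holomorphic and \emph{positive} at $s=1$. We call $\gamma$ its order.

\subsection{Positivity}\label{ssPos}
We first construct an epimorphism with cyclic decomposition groups, by the classical argument of Scholz (compare \cite[Proposition 5.5]{FLN}). Write $A=\bigoplus_i\Z/e_i\Z$, and choose distinct primes $p_i=(\pi_i)$ and characters $\psi_i$ inductively. Take $p_i$ totally split in the fields cut out by the earlier $\psi_j$, and in the field generated by all $|A|$-th roots of $\OO_S^\times$ and of the earlier $\pi_j$. By \eqref{eUnits} there is a character $\psi_i$ with values in $\Z/e_i\Z$ that is trivial on $k_S^\times$, totally ramified at $p_i$ and unramified elsewhere. It is trivial at $p_j$ for $j\ne i$: by \eqref{eFrob} if $j<i$, and by the choice of $p_j$ if $j>i$. So $\varphi_0=(\psi_i)$ is as required.

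Add the $p_i$ to $S$ and take $\eta_S=0$. Then $\sum_{v\in S}I_v=0$, since $\varphi_0$ is unramified outside $S$. So every $E_{\beta,u}$ occurs in \eqref{eFlat} with coefficient $|U|^{-n}$, and no cancellation is possible. For $\beta=0$ and trivial $u$, only the terms $\chi=0$ in $c_p(a)$ contribute to the order, which is therefore $\alpha$. Hence $D(s)\gg D^\flat(s)\gg(s-1)^{-\alpha}$, and $C_0>0$.

For Theorem \ref{tSharp}(iii) it now suffices to find, for $\ell=2$ and $1\le r\le r_0$, some $E_{\beta,u}$ of order $\alpha-1+2^{-r}$. Take a direct summand $(\Z/2^{j+1}\Z)^{2r}$ of $A$, with $j\ge1$ if $\sqrt{-1}\in k$. Let $\chi_1,\dots,\chi_{2r}:A\to\FF_2$ be its coordinates modulo $2$. For $a\in V$, let $2^ja_i$ be its coordinates, with $a_i\in\FF_2$. Put
\[
Z=\{a\in V_j:a_1a_2+\dots+a_{2r-1}a_{2r}=1\}.
\]
Then $Z\cap V_{j+1}=\emptyset$ and $\sum_{a\in Z}c(a)=1-2^{-r}$. We arrange that exactly the non-zero $a\notin Z$ contribute to the order.

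If $j=0$, take $b=\sum_i\chi_{2i-1}\otimes\chi_{2i}$ and $u$ trivial. An element $a\in Z$ could contribute only if $\iota=\chi\varphi_0$ for some $\chi$. This is impossible, because every non-zero $\chi\varphi_0$ ramifies at some $p_i$.

If $j\ge1$, take $\beta=0$. Let $k(\sqrt{u_i})$, with $u_i\in U$, be the field cut out by $\chi_i\varphi_0$, and put $u(a)=\prod_iu_{2i}^{a_{2i-1}}$. Then $a$ contributes exactly when $\sum_ia_{2i-1}\chi_{2i}$ kills $\Adm(a)+V$. This character kills $2A+A[2^j]$, and it is zero if $a\in V_{j+1}$. If $a=2^jb'$, its value at $b'$ is $\sum_ia_{2i-1}a_{2i}$. By Lemma \ref{lAdm}, the condition fails exactly for $a\in Z$. This proves Theorem \ref{tSharp}(iii).

\subsection{Multiquadratic extensions}
Let $A=V=\FF_2^n$ and $\sqrt{-1}\notin k$. Take $\varphi_0=0$, so that $c_p(a)=2^{1-n}$. Summing $H_S(\eta_S)^{-s}D^\flat(s)$ over all $\eta_S$ with cyclic local images gives $|\mathrm{GL}_n(\FF_2)|D(s)$.

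Only those $a$ with $u(a)\in\langle-1\rangle$ contribute to the order of $E_{\beta,u}$. So the order is at most $\alpha-1$ unless $u=(-1)^l$ for a linear form $l$. The pairs $(\beta,l)$ correspond bijectively to the quadratic forms $q'=q+l$ on $V$, and the order is $2^{1-n}\#\{a\ne0:q'(a)=0\}$. This exceeds $\alpha-1$ exactly when $q'$ is equivalent to $x_1x_2+\dots+x_{2r-1}x_{2r}$ for some $r\ge0$, and it then equals $\alpha_r$. There are $|\mathrm{GL}_n(\FF_2)|/|O_r|$ such forms.

A non-zero $\eta_v$ with cyclic image is $(\cdot,t)_va$ for a unique $a\ne0$ and a unique quadratic extension $L=k_v(\sqrt t)$. Its height is $\Disc(L/k_v)$, and its contribution to the phase in \eqref{ePoisson} is $q'(a)(t,-1)_v$. Since $|U|=2^{|S|}$, the factor at $v\in S$ is
\[
\frac1{2^n}\Big(1+\sum_L\Disc(L/k_v)^{-s}\sum_{a\ne0}(-1)^{q'(a)\epsilon(L)}\Big).
\]
The Euler factors of $E_{\beta,u}$ are given by the same expression. The inner sum is $2^{n-r\epsilon(L)}-1\ge0$, so all factors are positive. Theorem \ref{tSharp}(i) now follows from Lemma \ref{lTaub}.

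For $k=\Q$ and $n=2$ we have $|O_0|=6$ and $|O_1|=2$. At $s=1$, the factors at $\infty$, at $2$ and at odd $p$ are $1$, $\frac74$, $1+\frac3{2p}$ for $r=0$. For $r=1$ they are $\frac12$, $\frac{11}8$, $1+\frac{2+(-1/p)}{2p}$. This gives Corollary \ref{cBiquad}, and $c_0$ agrees with the constant in \cite{Rome}.

\subsection{Multicubic extensions of $\Q(\zeta_3)$}
Let $k=\Q(\zeta_3)$ and $A=\FF_3^n$ with $n\ge2$, so that $\alpha=3-3^{1-n}\ge8/3$. Again take $\varphi_0=0$. Here $I_v$ vanishes on homomorphisms with cyclic image, and a non-trivial $u$ gives order at most $\alpha-2$. So \eqref{eFlat} and \eqref{ePoisson} give
\[
D(s)=C\prod_{v\nmid\infty}E_v(s)+O((s-1)^{2-\alpha}),
\]
where $C>0$ and $E_v(s)=1+\alpha\N v^{-s}$ for $v\nmid3$. At $v\mid3$ there are $6$, $18$ and $54$ cubic characters of conductor exponent $2$, $3$ and $4$, and no other ramified ones. Thus $E_v(s)=1+\alpha(9^{-s}+3\cdot27^{-s}+9\cdot81^{-s})$.

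By Lemma \ref{lTaub}, $C_1$ is a positive multiple of the logarithmic derivative at $s=1$ of $s^{-1}(s-1)^\alpha\prod_vE_v(s)$. Writing $\gamma_0>0.57$ for Euler's constant, this derivative is
\[
-1+\alpha\Big(\gamma_0+\frac{L'}{L}(1,\chi_{-3})+\Big(\frac12-\frac3{3+\alpha}\Big)\log3+\sum_{v\nmid3\infty}\Big(\frac{\log\N v}{\N v-1}-\frac{\log\N v}{\N v+\alpha}\Big)\Big).
\]
The last sum is positive. So is $L'(1,\chi_{-3})=(\frac{\log2}2-\frac{\log4}4)+(\frac{\log5}5-\frac{\log7}7)+\cdots$. The term involving $\log3$ is at least $-(\log3)/34>-0.04$. The total therefore exceeds $-1+\frac83\cdot0.53>0$, which proves Theorem \ref{tSharp}(ii).\qed

\end{document}
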